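\documentclass[11pt,a4paper]{article}

\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rep}{\sim_{\mathrm{rep}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{\textbf{Entire Logarithmic Signatures\\
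by Averaging over the Base Point}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Boguslavskaya's classification theorem: a
bounded-variation path in finite dimensions has an entire logarithmic signature
exactly when its signature is $a\e^va^{-1}$, where $v$ is the increment and $a$
is the signature of a prefix. Liouville's theorem shows that such a signature
has the same trace as $\e^v$ in every matrix development. We then cut the path
at time $t$, exchange the two pieces, and call the resulting signature $h(t)$.
The trace identity says that the average of $h(t)$ against a coordinate of the
path is $\e^v$. By the shuffle identity the averaging measure is a point mass,
so $h(t)=\e^v$ for some $t$. No metric trees, resonant developments or Fourier
reconstruction are needed.
\end{abstract}

\section{Introduction}

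\subsection{The radius problem}

Throughout, $V$ is a real normed space of finite dimension, and a \emph{path} is
a continuous map $\gamma:[0,T]\to V$ of bounded variation. Its signature is the
tensor series
\[
S(\gamma)=1+\sum_{n\geq1}\int_{0<t_1<\cdots<t_n<T}
\dd\gamma_{t_1}\otimes\cdots\otimes\dd\gamma_{t_n}.
\]
The formal logarithm $l=\log S(\gamma)=\sum_{n\geq1}l_n$ is called
\emph{entire} if the power series $\sum_n\norm{l_n}z^n$ has radius of
convergence $R(l)=\infty$.

The segment $\lambda_v(t)=tv$, $0\leq t\leq1$, has $l=v$. Lyons and Sidorova
\cite{LS} conjectured that segments are the only tree-reduced paths with entire
logarithm, and confirmed this for two classes of paths. Friz, Lyons and Seigal
\cite{FLS} settled the case in which $l$ is a polynomial.

\subsection{Conjugacy as a change of base point}

Boedihardjo, Geng and Wang \cite{BGW} showed that the condition $R(l)=\infty$
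survives conjugation by a signature, and stated the conjecture with ``segment''
replaced by ``conjugate of a segment''. Boguslavskaya \cite{Bog} proved this
modified conjecture.

Conjugation by a prefix has a concrete meaning. Write
$S_{s,t}=S(\gamma|_{[s,t]})$ and put
\begin{equation}\label{eq:h}
h(t)=S_{t,T}\,S_{0,t}=S_{0,t}^{-1}\,S(\gamma)\,S_{0,t}
\qquad(0\leq t\leq T).
\end{equation}
This is the signature of the path that runs through $\gamma|_{[t,T]}$ first and
$\gamma|_{[0,t]}$ afterwards. The task is therefore to show that the closed
curve $t\mapsto h(t)$ passes through the point $\e^v$.

\subsection{Main results}

The following statement is Theorem~1.1 of \cite{Bog}. Our contribution is its
proof.

\begin{theorem}[Classification]\label{thm:main}
Let $\gamma:[0,T]\to V$ be a path with increment $v=\gamma_T-\gamma_0$, and
suppose that $\log S(\gamma)$ is entire.
\begin{enumerate}[label=\textup{(\roman*)}]
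\item For $v=0$ we have $S(\gamma)=1$, that is, $\gamma$ is tree-like.
\item For $v\neq0$ some time $t_*\in[0,T]$ satisfies
\[
S(\gamma)=a\e^va^{-1},\qquad a=S(\gamma|_{[0,t_*]}).
\]
\end{enumerate}
In the other direction, $\log(a\e^va^{-1})$ is entire whenever $v\in V$ and $a$
is the signature of a path.
\end{theorem}

The path-level form of the conjecture, also due to \cite{Bog}, follows by a
short argument. The terminology is fixed in Section~\ref{sec:conventions}.

\begin{corollary}[Tree-reduced paths]\label{cor:paths}
A tree-reduced path $\gamma$ from $0$ to $v$ has an entire logarithmic signature
if and only if
\begin{equation}\label{eq:path}
\gamma\rep\beta*\lambda_v*\overleftarrow{\beta}
\end{equation}
for some prefix $\beta=\gamma|_{[0,t_0]}$. In that case $\gamma$ is constant if
$v=0$, the prefix is unique up to $\rep$, and $t_0$ can be taken to be the first
time at which $h(t)=\e^v$.
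\end{corollary}

\subsection{Comparison with earlier work}

To our knowledge, \cite{Bog} contains the only previous proof of
Theorem~\ref{thm:main}. We take from it the opening idea that an entire
logarithm has the spectrum of its first level in every matrix development.
Lemma~\ref{lem:spectral} is a special case of the spectral-growth theorem of
that paper, with a different proof. For nonzero increment the two arguments have
nothing further in common; see Table~\ref{tab:comparison}.

\begin{table}[ht]
\centering
\caption{The two proofs of Theorem~\ref{thm:main}.}\label{tab:comparison}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}p{0.2\textwidth}XX@{}}
\toprule
Step & Boguslavskaya \cite{Bog} & This paper\\
\midrule
Spectral input
& Subharmonicity of the spectral radius and a spectral Schwarz lemma
& The scalar function $\tr A(z)^2$ and Liouville's theorem\\
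Zero increment
& Free Lie polynomials and a separation lemma
& One explicit orthogonal matrix for each word\\
Identities for $v\neq0$
& Resonant developments of powers of $\gamma$, and Fourier-decorated paths
& One weighted cyclic shift for each word\\
Finding $t_*$
& Fixed points in the signature tree of \cite{LDZ}, and compactness over
frequency sets
& A polynomial peaking at $\e^v$\\
Recovering $S(\gamma)$
& Fourier uniqueness for Stieltjes measures on simplices
& Not needed\\
\bottomrule
\end{tabularx}
\end{table}

Several ingredients have precedents. Skew-Hermitian developments are used to
separate signatures in \cite{CL} and to treat loops in \cite{Bog}. Chains of
adjacent matrix units occur in \cite{BGW,Bog}. The converse estimate is the one
in \cite{Bog}, a case of \cite[Proposition~2.6]{BGW}. Sums over the rotations of
a word are the conjugation invariants of the signature studied by Diehl,
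Prei{\ss} and Reizenstein \cite{DPR}. Lemma~\ref{lem:rotation} is an instance of
the cyclic derivative of Rota, Sagan and Stein \cite{RSS}, or of the classical
first-variation formula for the trace of a holonomy. Finally, combining the
shuffle identity with polynomial approximation on a compact set of signatures is
a standard device; recent examples are \cite{STT,Med}. What we believe to be new
is the averaging identity \eqref{eq:average} and its use to locate the prefix.

\subsection{Structure of the proof}

The argument for $v\neq0$ has three steps.
\begin{enumerate}
\item An entire logarithm forces $S(\gamma)$ and $\e^v$ to have equal traces in
all matrix developments (Section~\ref{sec:trace}).
\item Applied to cyclic shift matrices, this gives
$\int_0^Th(t)\dd\gamma^i_t=v^i\e^v$ for each coordinate $i$
(Section~\ref{sec:average}).
\item On signatures every polynomial is a linear functional, so
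$\int_0^TP(h(t))\dd\gamma^i_t=v^iP(\e^v)$ for all polynomials $P$. This is
impossible if $h$ avoids $\e^v$ (Section~\ref{sec:nonzero}).
\end{enumerate}
The case $v=0$ is deduced from the first step in Section~\ref{sec:loops}.

\section{Notation and preliminaries}

\subsection{Words and norms}

Fix a basis $e_1,\ldots,e_d$ of $V$ and write $u=\sum_iu^ie_i$. For a tensor
series $a$, we denote by $a_n$ its component of degree $n$. For a word
$w=i_1\cdots i_n$, we denote by $a^w$ the coefficient of
$e_{i_1}\otimes\cdots\otimes e_{i_n}$ in $a$. The empty word gives the constant
term, and products satisfy $(ab)^w=\sum_{w=w'w''}a^{w'}b^{w''}$.

On $V^{\otimes n}$ we use the norm $\norm{a_n}=\sum_{\abs{w}=n}\abs{a^w}$, which
is submultiplicative. The projective norm $\norm{\cdot}_\pi$ built from any norm
on $V$, or on its complexification, satisfies
\[
\norm{a_n}_\pi\leq\bigl(\max_i\norm{e_i}\bigr)^n\norm{a_n},
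\qquad
\norm{a_n}\leq\bigl(d\max_i\norm{e_i^*}\bigr)^n\norm{a_n}_\pi,
\]
where $(e_i^*)$ is the dual basis. Hence both norms give the same meaning to
$R(l)=\infty$.

\subsection{Path conventions}\label{sec:conventions}

Concatenation is written $*$ and reversal $\overleftarrow{\beta}$, with the
pieces translated so that they join up. We write $\gamma\rep\eta$ if
$\gamma\circ\sigma=\eta\circ\sigma'$ for some continuous nondecreasing
surjections $\sigma,\sigma'$ from $[0,1]$ onto the two parameter intervals. As
in \cite{Bog}, a path is \emph{tree-reduced} if each of its subpaths with
signature $1$ is constant.

\subsection{External inputs}\label{sec:inputs}

We use three basic properties of signatures; see \cite[Chapter~2]{LCL}.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} \textbf{Chen's identity.} We have
$S(\gamma*\eta)=S(\gamma)S(\eta)$, $S(\overleftarrow{\gamma})=S(\gamma)^{-1}$
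and $S(\lambda_v)=\e^v$. The signature is invariant under translation and under
$\rep$.
\item\label{S2} \textbf{Factorial decay.} With $L=\sum_i\Var(\gamma^i)$, the
degree-$n$ components of $S(\gamma)$ and $S(\gamma)^{-1}$ have norm at most
$L^n/n!$. Each coefficient $S_{s,t}^w$ is continuous in $(s,t)$.
\item\label{S3} \textbf{Shuffle identity} \cite{Ree}. For every signature $b$
and all words $w,w'$, the product $b^wb^{w'}$ is the sum of $b^{w''}$ over the
shuffles $w''$ of $w$ and $w'$, counted with multiplicity.
\end{enumerate}

The uniqueness theorem for signatures plays no part in the proof of the
identities in Theorem~\ref{thm:main}. It says that $S(\gamma)=1$ exactly when
$\gamma$ is tree-like \cite{HL}, which accounts for the rewording in part~(i).
For Corollary~\ref{cor:paths} only, we need it in the following form.
\begin{enumerate}[label=\textup{(U)}]
\item\label{U} Two tree-reduced paths $\gamma,\eta$ that start at $0$ and have
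the same signature satisfy $\gamma\rep\eta$
(\cite[Lemma~4.6]{BGLY}; see also \cite{HL}).
\end{enumerate}

\section{The trace identity}\label{sec:trace}

\subsection{A Liouville lemma for matrices}

Matrices carry the Euclidean operator norm.

\begin{lemma}\label{lem:spectral}
Let $A:\C\to M_q(\C)$ be entire, with $A(0)=0$ and $A'(0)=H$. Suppose that, for
some $\tau\geq0$, both $\e^{A(z)}$ and $\e^{-A(z)}$ have norm at most
$\e^{\tau\abs{z}}$ for all $z$. Then $\tr\e^{A(z)}=\tr\e^{zH}$ for all $z$.
\end{lemma}

\begin{proof}
For a given $z$, let $\mu_1,\ldots,\mu_q$ be the eigenvalues of $A(z)$, with
multiplicity. Since $\e^{\pm\mu_j}$ is an eigenvalue of $\e^{\pm A(z)}$, we have
$\abs{\Re\mu_j}\leq\tau\abs{z}$. Consider the entire function
$f(z)=\tr A(z)^2=\sum_{n\geq2}c_nz^n$. Summing the identity
$\abs{\mu}^2+\Re(\mu^2)=2(\Re\mu)^2$ over the eigenvalues gives
\begin{equation}\label{eq:squares}
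\sum_{j}\abs{\mu_j}^2+\Re f(z)\leq C\abs{z}^2,
\qquad C=2q\tau^2.
\end{equation}

We apply Hadamard's classical real-part argument to $f$. By \eqref{eq:squares},
the function $\theta\mapsto Cr^2-\Re f(r\e^{\mathrm{i}\theta})$ is nonnegative.
Its mean is $Cr^2$, and its $n$th Fourier coefficient is $-c_nr^n/2$ for
$n\geq2$. Thus $\abs{c_n}r^n\leq2Cr^2$ for all $r>0$, and so $f(z)=c_2z^2$.

Now \eqref{eq:squares} yields $\abs{\mu_j}^2\leq(C+\abs{c_2})\abs{z}^2$. For
each $k\geq1$, the entire function $\tr\bigl((A(z)/z)^k\bigr)$ is therefore
bounded. By Liouville's theorem it equals its value $\tr H^k$ at the origin.
Multiply by $z^k/k!$ and sum over $k$.
\end{proof}

\subsection{Traces of developments}

A linear map $\Phi:V\to M_q(\R)$ extends to each tensor power by
$\Phi(u_1\otimes\cdots\otimes u_n)=\Phi(u_1)\cdots\Phi(u_n)$, with $\Phi(1)=I$.
If $c=\max_i\norm{\Phi(e_i)}$, then $\norm{\Phi(a_n)}\leq c^n\norm{a_n}$.

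\begin{proposition}\label{prop:trace}
Let $g=S(\gamma)$ and $v=\gamma_T-\gamma_0$, and suppose that $l=\log g$ is
entire. Then
\begin{equation}\label{eq:trace}
\tr\Phi(g_n)=\frac{1}{n!}\tr\bigl(\Phi(v)^n\bigr)
\end{equation}
for all $n\geq0$, all $q\geq1$ and all linear $\Phi:V\to M_q(\R)$.
\end{proposition}

\begin{proof}
The function $A(z)=\sum_{n\geq1}z^n\Phi(l_n)$ is entire, with $A(0)=0$ and
$A'(0)=\Phi(v)$. The map $a\mapsto\sum_nz^n\Phi(a_n)$ is a degree-preserving
algebra homomorphism into formal power series. It therefore carries
$\e^{\pm l}=g^{\pm1}$ to the Taylor series of the entire function
$\e^{\pm A(z)}$:
\[
\e^{\pm A(z)}=\sum_{n\geq0}z^n\Phi\bigl((g^{\pm1})_n\bigr).
\]
By \ref{S2}, the right-hand side has norm at most $\e^{cL\abs{z}}$.
Lemma~\ref{lem:spectral} gives $\tr\e^{A(z)}=\tr\e^{z\Phi(v)}$, and
\eqref{eq:trace} is the coefficient of $z^n$ in this equation.
\end{proof}

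\section{Zero increment}\label{sec:loops}

We write $E_{j,k}$ for the matrix units.

\begin{proposition}\label{prop:loop}
If $g=S(\gamma)$ satisfies \eqref{eq:trace} and $v=0$, then $g=1$.
\end{proposition}

\begin{proof}
Fix a nonempty word $w=i_1\cdots i_n$. Index rows and columns by $0,\ldots,n$,
and define the skew-symmetric matrices
\[
\Phi(u)=\sum_{k=1}^nu^{i_k}\,(E_{k-1,k}-E_{k,k-1})\qquad(u\in V).
\]
For real $z$, the matrix $U_t=\sum_mz^m\Phi\bigl((S_{0,t})_m\bigr)$ solves
$\mathrm{d}U_t=zU_t\Phi(\mathrm{d}\gamma_t)$ with $U_0=I$. Skew-symmetry gives
$\mathrm{d}(U_tU_t^{\mathsf T})=0$, so $U_T$ is orthogonal. By \eqref{eq:trace}
we have $\tr U_T=\tr I$, which for an orthogonal matrix forces $U_T=I$. As this
holds for every real $z$, we obtain $\Phi(g_n)=0$.

The only way to go from $0$ to $n$ in $n$ steps of size $\pm1$ is to go up each
time. Hence the $(0,n)$ entry of $\Phi(u_1)\cdots\Phi(u_n)$ is
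$u_1^{i_1}\cdots u_n^{i_n}$, and the $(0,n)$ entry of $\Phi(g_n)$ is $g^w$. Thus
$g^w=0$.
\end{proof}

\section{Averaging over the base point}\label{sec:average}

Let $g=S(\gamma)$, and recall that $h(t)=S_{t,T}S_{0,t}$. The first lemma holds
for every path.

\begin{lemma}\label{lem:rotation}
For each letter $i$ and each word $w$, possibly empty,
\begin{equation}\label{eq:rotation}
\int_0^Th(t)^w\dd\gamma^i_t=\sum_{w=w'w''}g^{w''iw'}.
\end{equation}
\end{lemma}

\begin{proof}
In the iterated integral $g^{w''iw'}$, call $t$ the variable attached to the
displayed letter $i$, and integrate it last. Fubini's theorem gives
\[
g^{w''iw'}=\int_0^TS_{0,t}^{w''}\,S_{t,T}^{w'}\dd\gamma^i_t.
\]
Now sum over the splittings of $w$, using
$h(t)^w=\sum_{w=w'w''}S_{t,T}^{w'}S_{0,t}^{w''}$.
\end{proof}

The words $w''iw'$ in \eqref{eq:rotation} are the cyclic rotations of $iw$,
listed with multiplicity. Such a sum is a trace.

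\begin{proposition}[Averaging identity]\label{prop:average}
If $g=S(\gamma)$ satisfies \eqref{eq:trace}, then for each letter $i$ and each
word $w$,
\begin{equation}\label{eq:average}
\int_0^Th(t)^w\dd\gamma^i_t=v^i\,(\e^v)^w.
\end{equation}
\end{proposition}

\begin{proof}
Write $iw=i_1\cdots i_n$ and read all indices modulo $n$. Define $n\times n$
matrices by
\[
\Phi(u)=\sum_{k\in\Z/n\Z}u^{i_k}E_{k,k+1}\qquad(u\in V).
\]
Each factor advances the index by one, so
\[
\tr\bigl(\Phi(u_1)\cdots\Phi(u_n)\bigr)
=\sum_{k\in\Z/n\Z}u_1^{i_k}u_2^{i_{k+1}}\cdots u_n^{i_{k+n-1}}.
\]
Consequently $\tr\Phi(g_n)=\sum_kg^{i_k\cdots i_{k+n-1}}$, which is the
right-hand side of \eqref{eq:rotation}. The same formula gives
\[
\frac{1}{n!}\tr\bigl(\Phi(v)^n\bigr)
=\frac{v^{i_1}v^{i_2}\cdots v^{i_n}}{(n-1)!}=v^i\,(\e^v)^w.
\]
By \eqref{eq:trace}, these two quantities are equal.
\end{proof}

\begin{remark}
Identity \eqref{eq:average} can be seen directly when
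$\gamma=\alpha*\lambda_v*\overleftarrow{\alpha}$. Along the middle segment $h$
is constantly $\e^v$. Along $\alpha$ and $\overleftarrow{\alpha}$ it takes the
same values, while $\mathrm{d}\gamma^i$ changes sign, so these two contributions
cancel. The measure $\mathrm{d}\gamma^i$ is signed in general, and no positivity
is used below.
\end{remark}

\section{Proof of the classification}

If $\log S(\gamma)$ is entire, then \eqref{eq:trace} holds by
Proposition~\ref{prop:trace}. Part~(i) of Theorem~\ref{thm:main} is therefore
Proposition~\ref{prop:loop}.

\subsection{Nonzero increment}\label{sec:nonzero}

Choose a letter $i$ with $v^i\neq0$. Let $P$ be a real polynomial in finitely
many coefficients of a tensor series. By \ref{S3}, there is a finite linear
combination of coefficients that agrees with $P$ on all signatures. By \ref{S1},
$\e^v$ and every $h(t)$ are signatures. Hence \eqref{eq:average} implies
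\begin{equation}\label{eq:polynomial}
\int_0^TP(h(t))\dd\gamma^i_t=v^iP(\e^v).
\end{equation}

Suppose that $h(t)\neq\e^v$ for all $t$. The relatively open sets
$\{t:h(t)^w\neq(\e^v)^w\}$ then cover $[0,T]$, so those indexed by some finite
set $W$ of words already do. The polynomial
\[
Q(b)=\sum_{w\in W}\bigl(b^w-(\e^v)^w\bigr)^2
\]
vanishes at $\e^v$. By compactness, there are constants $m,M$ with
$0<m\leq Q(h(t))\leq M$ on $[0,T]$. Taking $P=(1-Q/M)^k$ in
\eqref{eq:polynomial} gives
\[
\abs{v^i}\leq\Bigl(1-\frac mM\Bigr)^k\Var(\gamma^i)\qquad(k\geq1).
\]
The right-hand side tends to $0$ as $k\to\infty$, which contradicts $v^i\neq0$.

So $h(t_*)=\e^v$ for some $t_*\in[0,T]$. By \eqref{eq:h}, this says that
$S(\gamma)=S_{0,t_*}\e^vS_{0,t_*}^{-1}$, and part~(ii) is proved.

\subsection{The converse}

Let $a$ be the signature of a path, with constant $L$ in \ref{S2}. Then
$\log(a\e^va^{-1})=ava^{-1}$, and for $n\geq0$,
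\[
\norm{(ava^{-1})_{n+1}}
\leq\norm{v}\sum_{j+k=n}\frac{L^j}{j!}\frac{L^k}{k!}
=\norm{v}\frac{(2L)^n}{n!}.
\]
The logarithm is therefore entire. This completes the proof of
Theorem~\ref{thm:main}.\qed

\subsection{Passage to tree-reduced paths}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
If \eqref{eq:path} holds, the logarithm is entire by \ref{S1} and the converse
above. Moreover, \eqref{eq:path} gives
$\Var(\gamma)=2\Var(\beta)+\Var(\lambda_v)$. This determines the length of
$\beta$, and so determines the prefix up to a final constant piece.

Now let $g=S(\gamma)$ have entire logarithm. If $v=0$, then $g=1$, so $\gamma$
is constant and we may take $t_0=0$. Assume $v\neq0$. The set
$\{t:h(t)=\e^v\}$ is closed and nonempty; let $t_0$ be its least element. Put
$\beta=\gamma|_{[0,t_0]}$ and $\eta=\beta*\lambda_v*\overleftarrow{\beta}$. Then
$S(\eta)=g$, so by \ref{U} it is enough to show that $\eta$ is tree-reduced.

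Along the three pieces of $\eta$, its prefix signatures are
\[
S_{0,s}\quad(0\leq s\leq t_0),\qquad
S_{0,t_0}\e^{rv}\quad(0\leq r\leq1),\qquad
gS_{0,s}\quad(t_0\geq s\geq0).
\]
A subpath has signature $1$ exactly when the prefix signatures at its two ends
agree. Each piece is tree-reduced, so we need only rule out such an agreement
between two times that do not lie in a common closed piece.

A prefix signature $x$ of the middle piece satisfies $x^{-1}gx=\e^v$. If instead
$x=S_{0,s}$ or $x=gS_{0,s}$ with $s<t_0$, then $x^{-1}gx=h(s)\neq\e^v$. The only
remaining case is therefore $S_{0,s}=gS_{0,s'}$ with $s,s'<t_0$. Here
$s\neq s'$, because $g\neq1$. Let $p<p'$ be these two times in increasing order.
Then
\[
S_{p,p'}=S_{0,p}^{-1}S_{0,p'}=h(p)^{\epsilon}
=S_{p,t_0}\,\e^{\epsilon v}\,S_{p,t_0}^{-1},
\]
where $\epsilon=1$ if $s'<s$ and $\epsilon=-1$ otherwise. Thus
$\gamma|_{[p,p']}$ has increment $\epsilon v$ and an entire logarithmic
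signature. Theorem~\ref{thm:main}(ii), applied to this subpath, provides
$t\in[p,p']$ with
\[
\e^{\epsilon v}=S_{p,t}^{-1}\,h(p)^{\epsilon}\,S_{p,t}=h(t)^{\epsilon}.
\]
So $h(t)=\e^v$ with $t<t_0$, contrary to the choice of $t_0$.
\end{proof}

In \cite{Bog} the prefix in \eqref{eq:path} is described as the gate to an axis
in the signature tree. By uniqueness it is the prefix found here, but we have no
need of that description.

\section{Conclusion}

The hypothesis on the logarithm is used only to obtain the trace identity
\eqref{eq:trace}. That identity also holds whenever $S(\gamma)=b\e^vb^{-1}$ for
an arbitrary tensor series $b$ with constant term $1$, since traces of formal
matrix series are invariant under conjugation. The proof therefore shows that
four properties of a path with increment $v$ are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\log S(\gamma)$ is entire;
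\item $S(\gamma)$ satisfies \eqref{eq:trace};
\item $S(\gamma)$ is conjugate to $\e^v$ by a formal tensor series with constant
term $1$;
\item $S(\gamma)$ is conjugate to $\e^v$ by the signature of a prefix of
$\gamma$.
\end{enumerate}

\end{document}
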